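\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\ve}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Vol}{Vol}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Extremal eigenvalues of the GJMS operators: a direct proof]{A direct proof of the existence of extremal metrics for the eigenvalues of the GJMS operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider a closed Riemannian manifold $(M,g)$ of dimension $n\ge 3$ and its GJMS operator of order $2s<n$. Humbert, Petrides and Premoselli proved that the infimum of a positive eigenvalue of this operator among conformal metrics of unit volume is achieved, by a H\"older continuous and possibly degenerate metric, as soon as it is smaller than a bubbling threshold. We give a short and self-contained proof of their theorem in its full generality. We take the weak limit of an arbitrary minimising sequence and count, with a partition of unity, the eigenvalues that are lost at each point. No subcritical approximation, differentiation of eigenvalues or extraction of bubbles is needed. The same point of view yields their companion theorem on negative eigenvalues, without its unique continuation assumption.
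\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of the results}

\subsection{Conformal eigenvalues}

We work on a closed Riemannian manifold $(M,g)$ of dimension $n\ge3$. We fix an integer $1\le s<\frac n2$ and we set
$$q=\frac{n}{2s}>1 .$$
The GJMS operator $P_g^s$ of \cite{GJMS} is a differential operator which commutes with local isometries, is formally self-adjoint \cite{GZ}, and agrees with $\Delta_g^s$ up to terms of lower order, where $\Delta_g=-\mathrm{div}_g\nabla$. If $\beta$ is smooth and positive and $h=\beta^{1/s}g$, then
\begin{equation}\label{eq:cov}
P_h^s f=\beta^{-\frac{n+2s}{4s}}P_g^s\big(\beta^{\frac{n-2s}{4s}}f\big)\quad\text{and}\quad dv_h=\beta^q\,dv_g .
\end{equation}
For the Euclidean metric $\xi$ one has $P_\xi^s=\Delta_\xi^s$, and on the round sphere $(\Sn,g_0)$ the operator $P_{g_0}^s$ is positive definite (see \cite[Proposition 7.9]{FG}). We use nothing else about these operators.

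Write $\lambda_1(g)\le\lambda_2(g)\le\cdots$ for the eigenvalues of $P_g^s$. Let $k_-$ be the number of negative ones and $k_+$ the index of the first positive one. The \emph{conformal eigenvalues} of $(M,[g])$ are
\begin{equation}\label{eq:defLambda}
\Lambda_k^s(M,[g])=\left\{\begin{aligned}
&\inf_{h\in[g]}\lambda_k(h)\Vol(M,h)^{1/q}&&\text{if }k\ge k_+,\\
&\sup_{h\in[g]}\lambda_k(h)\Vol(M,h)^{1/q}&&\text{if }1\le k\le k_- .
\end{aligned}\right.
\end{equation}
Those of the round sphere, for which $k_+=1$, are abbreviated to $\Lambda_k^s(\Sn)$.

\subsection{Generalised eigenvalues}

Extremal conformal factors may vanish, so the class of competitors has to be enlarged. Following \cite{AH,HPP}, for a nonnegative and nonzero $\beta\in L^q(M)$ we put
\begin{equation}\label{eq:defgen}
\lambda_k(\beta)=\inf_F\ \max_{u\in F\setminus\{0\}}\frac{\int_M uP_g^su\,dv_g}{\int_M\beta u^2\,dv_g}\in[-\infty,+\infty).
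\end{equation}
Here $F$ ranges over the $k$-dimensional subspaces of $C^\infty(M)$ on which $u\mapsto\beta^{1/2}u$ is injective. For smooth positive $\beta$ this is $\lambda_k(\beta^{1/s}g)$, by \eqref{eq:cov}. One says that $\Lambda_k^s(M,[g])$ is \emph{attained} at the generalised metric $\beta^{1/s}g$ if
$$\Lambda_k^s(M,[g])=\lambda_k(\beta)\|\beta\|_{L^q}.$$
The standing assumption of \cite{HPP} is the unique continuation property
\begin{equation}\label{eq:UC}
\text{the zero set of every }\varphi\in\ker P_g^s\setminus\{0\}\text{ has measure zero.}
\end{equation}
It holds in particular when the kernel is trivial, as it is on the round sphere.

\subsection{Statement of the main results}

Both theorems below are due to Humbert, Petrides and Premoselli \cite[Theorems 1.1 and 1.2]{HPP}, and our purpose is to simplify their proofs. We begin with the easier case of negative eigenvalues.

\begin{theo}\label{theo:neg}
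For $1\le k\le k_-$, the number $\Lambda_k^s(M,[g])$ is negative, and it is attained at a generalised metric $\beta^{1/s}g$ with $\beta\in C^{0,\alpha}(M)$ for some $0<\alpha<1$.
\end{theo}

For positive eigenvalues, spheres may split off from $M$. Given $k\ge k_+$, the corresponding threshold is
\begin{equation}\label{eq:defX}
X_k^s(M,[g])=\min\Big(\Lambda_{\ell_0}^s(M,[g])^q+\sum_{i=1}^r\Lambda_{\ell_i}^s(\Sn)^q\Big)^{1/q}.
\end{equation}
In this minimum $\ell_1,\dots,\ell_r$ are positive integers such that each $\Lambda_{\ell_i}^s(\Sn)$ is attained, and one of the following holds:
\begin{itemize}
\item $k_+\le\ell_0\le k-1$, $\Lambda_{\ell_0}^s(M,[g])$ is attained, and $\ell_0+\ell_1+\dots+\ell_r=k$;
\item $\ell_0=0$, with the convention $\Lambda_0^s(M,[g])=0$, and $\ell_1+\dots+\ell_r=k-k_++1$.
\end{itemize}
The main theorem reads as follows.

\begin{theo}\label{theo:pos}
For every $k\ge k_+$:
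\begin{enumerate}
\item $0<\Lambda_k^s(M,[g])\le X_k^s(M,[g])$.
\item If \eqref{eq:UC} holds and $\Lambda_k^s(M,[g])<X_k^s(M,[g])$, then $\Lambda_k^s(M,[g])$ is attained at a generalised metric $\beta^{1/s}g$ with $\beta\in C^{0,\alpha}(M)$ for some $0<\alpha<1$.
\end{enumerate}
\end{theo}

In \cite{HPP}, Theorem \ref{theo:neg} and the positivity in Theorem \ref{theo:pos} are stated under \eqref{eq:UC}, which is not needed for them here. Earlier results for $k=2$ are due to Ammann--Humbert \cite{AH}, El Sayed \cite{ES} and Gursky--P\'erez-Ayala \cite{GP} when $s=1$, and to Benalili--Boughazi \cite{BB} when $s=2$. For $s=1$ and every $k$, the case of the round sphere is covered, in Euclidean form, by the bubble decomposition of Frank--Gontier--Lewin \cite[Theorem 7]{FGL}. That decomposition was recently extended to fractional Laplacians by Li--Zeng \cite{LZ}.

\subsection{Strategy of proof and outline of the paper}

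The proof of Theorem \ref{theo:pos} in \cite{HPP} first builds a spectral theory for degenerate weights $\beta$ and computes one-sided derivatives of $\lambda_k(\beta)$. It then solves subcritical problems with Ekeland's principle, and analyses the blow-up of their Euler--Lagrange systems, with a separate argument for eigenfunctions that diverge along $\ker P_g^s$. The proofs in \cite{FGL,LZ} apply to arbitrary minimising sequences in $\R^n$, and extract every bubble together with its centre and its scale.

We avoid all of these steps. For $k\ge k_+$, the number $\Lambda_k^s(M,[g])^q$ is the least mass $\int_MV^q\,dv_g$ of a potential $V\ge0$ for which $P_g^s-V$ has $k$ nonpositive eigenvalues. These are ordinary eigenvalues in $L^2(M)$, so neither the zero set of $V$ nor the kernel of $P_g^s$ causes any trouble. Let $V_j$ be a minimising sequence, with $V_j\wto V$ and $V_j^q\,dv_g\wto\mu$. The proof rests on three observations.
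\begin{itemize}
\item The eigenvalues which are lost in the limit can be counted separately on the members of any finite open cover of $M$ (Lemma \ref{lem:loc}).
\item Creating $m$ eigenvalues in a small ball costs a mass close to $\Lambda_m^s(\Sn)^q$ (Lemma \ref{lem:balls}). This gives the upper bound in Theorem \ref{theo:pos}. It also shows that the lost eigenvalues are paid for by atoms of $\mu$.
\item A minimiser $V$ also minimises the mass under finitely many \emph{linear} constraints. Its regularity follows (Proposition \ref{prop:min}).
\end{itemize}

Several ingredients are borrowed. The least mass problem comes from the study of the Cwikel--Lieb--Rozenblum inequality \cite{GGM,FGL}. Its link with conformal eigenvalues is used for $s=1$ in \cite{FGL} on the sphere and in \cite{HPP2} on closed manifolds. Subtracting the weak limit and locating the loss of compactness at atoms are ideas of Brezis--Nirenberg \cite{BN} and Lions \cite{Lions}, and the partition of unity is used as in the IMS formula \cite[Section 3.1]{CFKS}. For the Laplace--Beltrami operator, spheres are glued in \cite{CES}, weak limits of arbitrary optimising sequences appear in \cite{Kok,Vin}, and eigenvalue bounds on small balls in \cite{KNPP}. On the sphere we use Hersch's balancing lemma \cite{Hersch,LY} and, as in \cite{HPP}, an induction on the index. Our contribution is the counting argument of Lemma \ref{lem:loc} and Theorem \ref{theo:split}, together with the shortcut to regularity.

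Section \ref{sec:tech} contains the localisation lemma and a regularity criterion, and Section \ref{sec:var} sets up the least mass problem. Theorem \ref{theo:neg} is proven in Section \ref{sec:neg}, which is not used afterwards, and Theorem \ref{theo:pos} in Section \ref{sec:pos}. Besides the properties of $P_g^s$ recalled above and Hersch's lemma, we only rely on textbook functional analysis and linear elliptic theory.

\section{Technical results}\label{sec:tech}

\subsection{Function spaces and counting functions}

From now on $P=P_g^s$, integrals are taken over $M$ against $dv_g$ unless otherwise indicated, and $q'=\frac{n}{n-2s}$ is the conjugate exponent of $q$. For $V\in L^q(M)$, of any sign, and $u\in H^s(M)$ we set
$$Q_V(u)=\int uPu-\int Vu^2,$$
where the first term is a duality pairing. By G\aa rding's inequality we can fix $c_0>0$ so that
$$\|u\|^2=Q_0(u)+c_0\int u^2$$
defines an equivalent Hilbert norm on $H^s(M)$. The Sobolev embedding $H^s\subset L^{2q'}$ gives
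\begin{equation}\label{eq:sob}
\int|Vuv|\le C\|V\|_{L^q}\|u\|\,\|v\|.
\end{equation}
Writing $V$ as a bounded function plus a function which is small in $L^q$, we deduce that
\begin{equation}\label{eq:garding}
Q_V(u)\ge\tfrac12\|u\|^2-C_V\int u^2 .
\end{equation}

Let $U\subset M$ be open and nonempty, and let $H_0^s(U)$ be the closure of $C_c^\infty(U)$ in $H^s(M)$. By \eqref{eq:garding} and Rellich's theorem, the form $Q_V$ on $H_0^s(U)$ has an $L^2$-orthonormal basis of eigenfunctions, with eigenvalues tending to $+\infty$. We denote by $N(V,U)$ the number of \emph{nonpositive} eigenvalues, and by $H_+(V,U)$ the subspace of $H_0^s(U)$ which is $L^2$-orthogonal to the corresponding eigenfunctions. We omit $U$ when $U=M$; thus $N(0)=k_+-1$. Three elementary facts will be used throughout.
\begin{itemize}
\item[(N1)] $N(V,U)$ is the largest dimension of a subspace of $H_0^s(U)$ on which $Q_V\le0$. In particular it is nondecreasing in $V$ and in $U$.
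\item[(N2)] $H_+(V,U)$ is closed, has codimension $N(V,U)$ in $H^s_0(U)$, and on it $Q_V(u)\ge c\|u\|^2$ for some $c=c(V,U)>0$.
\item[(N3)] If $Q_V$ is negative definite on a $k$-dimensional space $F$, this remains true after a small perturbation of $V$ in $L^q$ and of a basis of $F$ in $H^s$.
\end{itemize}
The first is the min-max principle. The second follows by combining \eqref{eq:garding} with the bound $Q_V(u)\ge\nu\int u^2$ on $H_+(V,U)$, where $\nu$ is the first positive eigenvalue. The third follows from \eqref{eq:sob}. Note that if $Q_V\le0$ on $F$, then (N3) applies to $V+\ve$ for every constant $\ve>0$.

\subsection{Counting eigenvalues under weak convergence}

The next lemma is the core of the proof of Theorem \ref{theo:pos}.

\begin{lemme}\label{lem:loc}
Let $V_j\wto V$ weakly in $L^q(M)$, let $U_1,\dots,U_r$ be an open cover of $M$, and let $t>1$. Assume that $N(V_j)\ge k$ and $N(tV_j,U_a)\le m_a$ for all $j$ and $a$. Then
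$$k\le N(V)+m_1+\dots+m_r .$$
\end{lemme}

\begin{proof}
Suppose that $k>N(V)+\sum_am_a$. Fix $\chi_a\in C_c^\infty(U_a)$ with $\sum_a\chi_a^2=1$. By (N1) there are linear isometries $T_j:\R^k\to H^s(M)$ such that $Q_{V_j}\le0$ on the range of $T_j$. Along a subsequence, there is a linear map $T$ such that $T_je\wto Te$ for all $e\in\R^k$. By (N2), the requirements
$$Te\in H_+(V)\qquad\text{and}\qquad\chi_a\,(T_j-T)e\in H_+(tV_j,U_a)\quad\text{for }1\le a\le r$$
amount to fewer than $k$ linear equations on $e$. They are therefore met by a unit vector $e_j$. Put $w_j=(T_j-T)e_j$. Then $w_j\wto0$ in $H^s$, so that $w_j\to0$ in $H^{s-1}$. Along a further subsequence $e_j$ converges, so $Te_j$ converges strongly to some $v\in H_+(V)$. Since $T_je_j=Te_j+w_j$ and $(V_j)$ is bounded in $L^q$, we have
\begin{equation}\label{eq:loc1}
\|v+w_j\|\to1\qquad\text{and}\qquad Q_{V_j}(v+w_j)\le o(1).
\end{equation}

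We first separate $v$ from $w_j$. The product $vw_j$ tends to $0$ in $L^{q'}$: this is Rellich's theorem if $v$ is bounded, and follows in general by approximating $v$ in $L^{2q'}$ by bounded functions. Hence $\int V_jvw_j\to0$. By weak convergence we also have $\int w_jPv\to0$ and $\int V_jv^2\to\int Vv^2$. Thus
\begin{equation}\label{eq:loc2}
Q_{V_j}(v+w_j)=Q_V(v)+Q_{V_j}(w_j)+o(1).
\end{equation}

We then localise $w_j$. The operator $R=P-\sum_a\chi_aP\chi_a$ has order at most $2s-1$, so $|\int w_jRw_j|\le C\|w_j\|_{H^s}\|w_j\|_{H^{s-1}}\to0$. As $\chi_aw_j\in H_+(tV_j,U_a)$, we get
$$Q_{tV_j}(w_j)=\sum_aQ_{tV_j}(\chi_aw_j)+o(1)\ge o(1).$$
Since $Q_0(w_j)=\|w_j\|^2+o(1)$, it follows that
\begin{equation}\label{eq:loc3}
Q_{V_j}(w_j)=\tfrac1t\,Q_{tV_j}(w_j)+\big(1-\tfrac1t\big)Q_0(w_j)\ge\big(1-\tfrac1t\big)\|w_j\|^2+o(1).
\end{equation}
Now \eqref{eq:loc1}, \eqref{eq:loc2}, \eqref{eq:loc3} and (N2) give $c\|v\|^2+(1-\frac1t)\|w_j\|^2\le o(1)$. This contradicts $\|v+w_j\|\to1$.
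\end{proof}

\subsection{A regularity criterion}

\begin{lemme}\label{lem:reg}
Let $0\le V\in L^q(M)$ and let $u_1,\dots,u_m\in H^s(M)$ be eigenfunctions of $P-V$ or of $P+V$. Assume that $\int V^{q-1}b=0$ for every $b\in L^q(M)$ such that $\int bu_iu_j=0$ for all $i,j$. Then $V\in C^{0,\alpha}(M)$ for some $0<\alpha<1$.
\end{lemme}

\begin{proof}
A linear form which vanishes on the common kernel of finitely many others is a linear combination of them. Hence $V^{q-1}=\sum_{i,j}c_{ij}u_iu_j$ almost everywhere, for some real numbers $c_{ij}$. By Lemma \ref{lem:BK} in the appendix, each $u_i$ lies in $L^p$ for all $p<\infty$. The same is then true of $V$, and so of $Pu_i$. Elliptic regularity gives $u_i\in W^{2s,p}\subset C^1$ for large $p$. Therefore $V^{q-1}$ is Lipschitz, and $V$ is H\"older continuous.
\end{proof}

\section{Conformal eigenvalues as least masses of potentials}\label{sec:var}

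\subsection{A characterisation of generalised eigenvalues}

The following is all we need to know about \eqref{eq:defgen}.

\begin{lemme}\label{lem:gen}
Let $\beta\in L^q(M)$ be nonnegative and nonzero, and let $t\in\R$. Then $\lambda_k(\beta)<t$ if and only if $Q_{t\beta}$ is negative definite on some $k$-dimensional subspace of $H^s(M)$.
\end{lemme}

\begin{proof}
The direct implication is clear. Conversely, let $u_1,\dots,u_k$ span such a subspace; by (N3) we may take them smooth. The measure $\beta\,dv_g$ has infinite support, so there are smooth functions $\varphi_1,\dots,\varphi_k$ with disjoint supports and $\int\beta\varphi_i^2=1$. The Gram determinant of the functions $u_i+\tau\varphi_i$ in $L^2(\beta\,dv_g)$ is a monic polynomial in $\tau$, hence is nonzero for small $\tau>0$. For such $\tau$ their span is admissible in \eqref{eq:defgen}, and $Q_{t\beta}$ is negative definite on it by (N3).
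\end{proof}

In particular, replacing $C^\infty(M)$ by $H^s(M)$ in \eqref{eq:defgen} does not change $\lambda_k(\beta)$.

\subsection{The least mass problem and its minimisers}

For an integer $k\ge0$ we define
$$E_k(U)=\inf\Big\{\int_UV^q\ :\ 0\le V\in L^q(U),\ N(V,U)\ge k\Big\}.$$
This number is finite, since large constants are admissible. It is nondecreasing in $k$ and nonincreasing in $U$. We write
$$E_k=E_k(M)\qquad\text{and}\qquad S_k=E_k(\Sn).$$
The definition only involves the metric on $\overline U$. We write $E_k(U,g)$ when the metric has to be specified, and we also use this notation for the unit ball of $\R^n$ with a metric which is smooth up to the boundary. If $h=\beta^{1/s}g$ with $\beta$ smooth and positive on $\overline U$, then \eqref{eq:cov} gives
\begin{equation}\label{eq:covQ}
Q^h_W(f)=Q^g_{\beta W}\big(\beta^{\frac{n-2s}{4s}}f\big)\qquad\text{and}\qquad\int_UW^q\,dv_h=\int_U(\beta W)^q\,dv_g .
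\end{equation}
By (N1), $E_k(U,g)$ is thus a conformal invariant.

\begin{prop}\label{prop:E}
If $k<k_+$ then $E_k=0$. If $k\ge k_+$ then $\Lambda_k^s(M,[g])>0$ and
\begin{equation}\label{eq:E}
E_k=\inf\big\{\Vol(M,h)\ :\ h\in[g],\ \lambda_k(h)\le1\big\}=\Lambda_k^s(M,[g])^q .
\end{equation}
\end{prop}

\begin{proof}
If $k<k_+$, the potential $V=0$ is admissible. Let $k\ge k_+$ and $N(V)\ge k$. Since $H_+(0)$ has codimension $k_+-1$, it contains some $u\ne0$ with $Q_V(u)\le0$. Then
$$c\|u\|^2\le Q_0(u)\le\int Vu^2\le C\|V\|_{L^q}\|u\|^2$$
with $c,C$ independent of $V$. Hence $E_k>0$.

By (N3) applied to $V+\ve$, the infimum defining $E_k$ can be restricted to smooth positive $V$. For such a $V$ the metric $h=V^{1/s}g$ has volume $\int V^q$, and \eqref{eq:covQ} with $W=1$ shows that $N(V)\ge k$ exactly when $\lambda_k(h)\le1$. This is the first equality in \eqref{eq:E}. Multiplying $h$ by a constant $\tau^{1/s}$ divides $\lambda_k(h)$ by $\tau$ and multiplies the volume by $\tau^q$. Since $E_k>0$, this forces $\lambda_k(h)>0$ for all $h\in[g]$. The best choice is then $\tau=\lambda_k(h)$, which gives the second equality and the positivity of $\Lambda_k^s(M,[g])$.
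\end{proof}

\begin{prop}\label{prop:min}
Let $k\ge k_+$ and let $V$ be a minimiser for $E_k$. Then $V\in C^{0,\alpha}(M)$ for some $0<\alpha<1$. If \eqref{eq:UC} holds, $\Lambda_k^s(M,[g])$ is attained at $V^{1/s}g$.
\end{prop}

\begin{proof}
Let $F$ be the span of the first $k$ eigenfunctions $u_1,\dots,u_k$ of $P-V$. Their eigenvalues are nonpositive. If $b\in L^q(M)$ satisfies $\int bu_iu_j=0$ for all $i,j$, then for every $t\in\R$
$$Q_{|V+tb|}\le Q_{V+tb}=Q_V\le0\quad\text{on }F,$$
so that $|V+tb|$ is admissible for $E_k$. The differentiable function $t\mapsto\int|V+tb|^q$ is thus minimal at $t=0$. This gives $\int V^{q-1}b=0$, and Lemma \ref{lem:reg} shows that $V$ is H\"older continuous.

By Proposition \ref{prop:E} we have $\|V\|_{L^q}=\Lambda_k^s(M,[g])>0$, so it remains to check that $\lambda_k(V)=1$. If $0<t<1$, then $N(tV)<k$ by minimality, and $\lambda_k(V)\ge t$ by Lemma \ref{lem:gen}. If $t>1$ and $u\in F$, then
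$$Q_{tV}(u)=Q_V(u)-(t-1)\int Vu^2$$
is a sum of two nonpositive terms. If both vanish, then $(P-V)u=0$ and $Vu=0$. In that case $u$ lies in $\ker P$ and vanishes almost everywhere on $\{V>0\}$, so $u=0$ by \eqref{eq:UC}. Hence $Q_{tV}$ is negative definite on $F$, and $\lambda_k(V)<t$ by Lemma \ref{lem:gen}.
\end{proof}

This is the only place where \eqref{eq:UC} is used.

\subsection{Small balls and their complements}

\begin{lemme}\label{lem:balls}
Let $x\in M$, let $B_\rho$ be the geodesic ball of centre $x$ and radius $\rho$, and let $m\ge0$. As $\rho\to0$,
$$E_m(M\setminus\overline{B_\rho})\to E_m\qquad\text{and}\qquad E_m(B_\rho)\to S_m .$$
\end{lemme}

\begin{proof}
Let $\eta_\rho\in C_c^\infty(B_{2\rho})$ be equal to $1$ on $B_\rho$, with $|\nabla^i\eta_\rho|\le C\rho^{-i}$ for $i\le s$. For smooth $u$ we have $\|\eta_\rho u\|^2=O(\rho^{n-2s})$, so $C_c^\infty(M\setminus\{x\})$ is dense in $H^s(M)$. If $N(V)\ge m$ and $\ve>0$, (N3) then shows that $N(V+\ve,M\setminus\overline{B_\rho})\ge m$ for small $\rho$. Since $E_m(M\setminus\overline{B_\rho})\ge E_m$, the first limit follows.

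Let $D$ be the unit ball of $\R^n$. On the round sphere, every cap $\Sn\setminus\overline{B_\rho}$ is conformal to $(D,\xi)$, by a stereographic projection and a dilation. The first limit, applied to $\Sn$, therefore says that
$$E_m(D,\xi)=S_m .$$

Back on $M$, let $g_\rho$ be the pull-back of $\rho^{-2}g$ by $y\mapsto\exp_x(\rho y)$, so that $E_m(B_\rho,g)=E_m(D,g_\rho)$. If $P=\sum_\gamma a_\gamma\partial^\gamma$ in normal coordinates at $x$, then $P_{g_\rho}^s=\sum_\gamma\rho^{2s-|\gamma|}a_\gamma(\rho y)\partial^\gamma$. Hence $g_\rho$ tends to $\xi$, and the coefficients of $P_{g_\rho}^s$ tend to those of $\Delta_\xi^s$, smoothly on $\overline D$. By Poincar\'e's inequality, $Q_0^\xi$ is equivalent to the squared $H^s$ norm on $H_0^s(D)$. Given $\theta>1$, we thus have for small $\rho$
$$\theta^{-1}Q_0^\xi\le Q_0^{g_\rho}\le\theta\,Q_0^\xi\ \text{ on }H_0^s(D)\qquad\text{and}\qquad\theta^{-1}dv_\xi\le dv_{g_\rho}\le\theta\,dv_\xi .$$
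If $V$ is admissible for one of these two metrics, $\theta^2V$ is then admissible for the other. So $E_m(D,g_\rho)$ lies between $\theta^{-2q-1}S_m$ and $\theta^{2q+1}S_m$, which proves the second limit.
\end{proof}

\section{Negative eigenvalues: proof of Theorem \ref{theo:neg}}\label{sec:neg}

For negative eigenvalues the constraint is weakly closed, and nothing is lost in the limit.

\begin{proof}[Proof of Theorem \ref{theo:neg}]
Let $\mathcal C$ be the set of nonnegative $V\in L^q(M)$ such that $P+V$ has fewer than $k$ negative eigenvalues. It contains the large constants, and it does not contain $0$ since $k\le k_-$. If $V_j\wto V$ in $L^q$, then $Q_{-V_j}\to Q_{-V}$ on each finite-dimensional subspace of $H^s(M)$. Hence $\mathcal C$ is weakly sequentially closed, and the $L^q$ norm reaches its minimum $d>0$ over $\mathcal C$ at some $V$.

We claim that $V$ is H\"older continuous. Let $K=\ker(P+V)$, and let $b\in L^q(M)$ be such that $\int bu^2>0$ for all $u\in K\setminus\{0\}$. For $u\in K$, $w\in H_+(-V)$ and $t>0$, (N2) and \eqref{eq:sob} give
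\begin{align*}
Q_{-V-tb}(u+w)&\ge c\|w\|^2+t\big(c\|u\|^2-C\|u\|\,\|w\|-C\|w\|^2\big)\\
&\ge(c-C't)\|w\|^2 .
\end{align*}
Since $K\oplus H_+(-V)$ has codimension less than $k$, we obtain $|V+tb|\in\mathcal C$ for small $t>0$. Therefore $\int V^{q-1}b\ge0$. If now $b$ is orthogonal to all products of two elements of $K$, we apply this to $\ve\pm b$ and let $\ve\to0$ to find $\int V^{q-1}b=0$. Lemma \ref{lem:reg} proves the claim.

Let $\beta\in L^q(M)$ be nonnegative and nonzero. By Lemma \ref{lem:gen} we have $\lambda_k(\beta)<0$, and $\beta\in\mathcal C$ if and only if $\lambda_k(\beta)\ge-1$. When $\lambda_k(\beta)$ is finite it follows that $|\lambda_k(\beta)|\beta\in\mathcal C$. So $\lambda_k(\beta)\|\beta\|_{L^q}\le-d$ in all cases, with equality for $\beta=V$. Finally, $V$ is a uniform limit of smooth functions $\beta>V$. These belong to $\mathcal C$, so they satisfy $\lambda_k(\beta)\|\beta\|_{L^q}\ge-\|\beta\|_{L^q}$. We conclude that $\Lambda_k^s(M,[g])=-d=\lambda_k(V)\|V\|_{L^q}$.
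\end{proof}

\section{Positive eigenvalues: proof of Theorem \ref{theo:pos}}\label{sec:pos}

We state three results, deduce Theorem \ref{theo:pos} from them, and prove them afterwards. The first is the gluing inequality, which corresponds to \cite[Proposition 6.3]{HPP}.

\begin{prop}\label{prop:sub}
For all integers $\ell,m\ge0$ we have $E_{\ell+m}\le E_\ell+S_m$.
\end{prop}

The second describes the limit of any minimising sequence.

\begin{theo}\label{theo:split}
Let $k\ge k_+$ and let $(V_j)$ be a minimising sequence for $E_k$. Pass to a subsequence so that $V_j\wto V$ in $L^q(M)$ and $V_j^q\,dv_g\wto\mu$ in the sense of measures, and set $\ell=\min(N(V),k)$. Then $V$ is a minimiser for $E_\ell$. Moreover, there are $r\ge0$ distinct points $x_a\in M$ and positive integers $m_a$ such that
\begin{equation}\label{eq:split}
k=\ell+\sum_{a=1}^rm_a,\qquad E_k=E_\ell+\sum_{a=1}^rS_{m_a},\qquad\mu=V^q\,dv_g+\sum_{a=1}^rS_{m_a}\delta_{x_a}.
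\end{equation}
\end{theo}

The third allows us to keep only those invariants of the sphere which are attained.

\begin{corol}\label{cor:sphere}
Every integer $m\ge1$ is a sum of positive integers $\ell_i$ such that $S_m=\sum_iS_{\ell_i}$ and each $\Lambda_{\ell_i}^s(\Sn)$ is attained.
\end{corol}

\begin{proof}[Proof of Theorem \ref{theo:pos} assuming these three results]
In \eqref{eq:defX}, put $\ell=\ell_0$ if $\ell_0\ge k_+$ and $\ell=k_+-1$ if $\ell_0=0$. By Proposition \ref{prop:E} the definition becomes
\begin{equation}\label{eq:X2}
X_k^s(M,[g])^q=\min\Big(E_\ell+\sum_iS_{\ell_i}\Big).
\end{equation}
Here $k_+-1\le\ell<k$ and $\ell+\sum_i\ell_i=k$, each $\Lambda_{\ell_i}^s(\Sn)$ is attained, and so is $\Lambda_\ell^s(M,[g])$ if $\ell\ge k_+$. Such indices exist by Corollary \ref{cor:sphere}. Repeated use of Proposition \ref{prop:sub} shows that every sum in \eqref{eq:X2} is at least $E_k$. With Proposition \ref{prop:E}, this proves (1).

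Assume now \eqref{eq:UC}, and apply Theorem \ref{theo:split} to any minimising sequence. Since $V\ge0$ we have $N(V)\ge N(0)$, so $\ell\ge k_+-1$. Suppose that $\ell<k$. If $\ell\ge k_+$, then $\Lambda_\ell^s(M,[g])$ is attained by Proposition \ref{prop:min}. Decomposing each $S_{m_a}$ in \eqref{eq:split} by Corollary \ref{cor:sphere}, we see that $E_k$ is one of the sums in \eqref{eq:X2}. Hence $\Lambda_k^s(M,[g])\ge X_k^s(M,[g])$. Under the strict inequality assumed in (2) we must therefore have $\ell=k$. Then $V$ is a minimiser for $E_k$, and Proposition \ref{prop:min} concludes the proof.
\end{proof}

\begin{rem}
When $\ell=k$ we have $\|V_j\|_{L^q}\to\|V\|_{L^q}$, so that $V_j\to V$ strongly. Under the assumptions of (2), every minimising sequence for $E_k$ is thus relatively compact in $L^q(M)$.
\end{rem}

\subsection{Proof of Proposition \ref{prop:sub}}

If $U$ and $U'$ are disjoint open sets, the spaces $H_0^s(U)$ and $H_0^s(U')$ are orthogonal in $L^2$ and for every form $Q_V$, because $P$ is local. By (N1) we get $N(V)\ge N(V,U)+N(V,U')$. Consequently
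$$E_{\ell+m}\le E_\ell(M\setminus\overline{B_\rho})+E_m(B_\rho),$$
and we let $\rho\to0$ using Lemma \ref{lem:balls}. \qed

\subsection{Proof of Theorem \ref{theo:split}}

For $x\in M$, let $m(x)$ be the largest $m\in\{0,\dots,k\}$ such that $S_m\le\mu(\{x\})$; recall that $S_0=0$. We claim that there are finitely many distinct points $x_a$ with
\begin{equation}\label{eq:count}
k\le\ell+\sum_am(x_a).
\end{equation}
This is obvious if $\ell=k$, or if $m(x)=k$ for some $x$. Otherwise $\ell=N(V)$, and $\mu(\{x\})<S_{m(x)+1}$ for every $x$. By Lemma \ref{lem:balls}, each $x$ is then the centre of a ball $U_x$ such that
$$\mu(\overline{U_x})<E_{m(x)+1}(U_x).$$
Cover $M$ by finitely many of these balls, with distinct centres $x_a$. Since $\limsup_j\int_{U_x}V_j^q\le\mu(\overline{U_x})$, there is $t>1$ such that
$$\int_{U_{x_a}}(tV_j)^q<E_{m(x_a)+1}(U_{x_a})$$
for all $a$ and all large $j$. By the definition of the right-hand side, this forces $N(tV_j,U_{x_a})\le m(x_a)$. Lemma \ref{lem:loc} now gives \eqref{eq:count}.

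Choose integers $0\le m_a\le m(x_a)$ with $\ell+\sum_am_a=k$, and discard the points for which $m_a=0$. We have $\mu(\{x_a\})\ge S_{m_a}$. We also have $\mu\ge V^q\,dv_g$, because $W\mapsto\int\varphi|W|^q$ is weakly lower semicontinuous on $L^q$ for every continuous $\varphi\ge0$. As $V^q\,dv_g$ has no atoms, it follows that
\begin{equation}\label{eq:mu}
\mu\ge V^q\,dv_g+\sum_aS_{m_a}\delta_{x_a}.
\end{equation}
We compare total masses, and use first $N(V)\ge\ell$ and then Proposition \ref{prop:sub}:
$$E_k=\mu(M)\ge\int V^q+\sum_aS_{m_a}\ge E_\ell+\sum_aS_{m_a}\ge E_k .$$
Equality holds throughout. So $\int V^q=E_\ell$, and \eqref{eq:mu} is an equality as well. \qed

\subsection{Proof of Corollary \ref{cor:sphere}}

We use Hersch's lemma (\cite{Hersch}; see \cite[proof of Theorem 1]{LY} for all dimensions). It states that for every measure $\nu$ with a smooth positive density on $\Sn\subset\R^{n+1}$ there is a conformal diffeomorphism $\Phi$ of $\Sn$ such that $\int_{\Sn}\Phi\,d\nu=0$.

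Let $m\ge1$ and assume the result for all smaller positive integers. By \eqref{eq:E}, $S_m$ has a minimising sequence $(V_j)$ such that the metrics $h_j=V_j^{1/s}g_0$ are smooth. Pushing $h_j$ forward by a conformal diffeomorphism changes neither its volume nor its spectrum. By Hersch's lemma we may thus assume that $\int_{\Sn}x\,dv_{h_j}(x)=0$ for all $j$. We apply Theorem \ref{theo:split} to this sequence. The limit $\mu$ has mass $S_m>0$ and satisfies $\int_{\Sn}x\,d\mu(x)=0$, so it is not concentrated at one point.

If $\ell=m$, then $V$ is a minimiser for $S_m$, and $\Lambda_m^s(\Sn)$ is itself attained by Proposition \ref{prop:min}. Suppose that $\ell<m$. No $m_a$ is equal to $m$, since this would give $\mu=S_m\delta_{x_a}$. All the indices on the right-hand side of $S_m=S_\ell+\sum_aS_{m_a}$ are thus smaller than $m$, and they add up to $m$. (In particular this case does not occur for $m=1$.) We conclude by applying the induction hypothesis to each nonzero index. \qed

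\appendix

\section{An integrability result}

The following lemma is classical. It goes back to Brezis--Kato \cite{BK} for $s=1$, and the argument we recall is that of Van der Vorst \cite{VdV}; see also \cite{Maz}.

\begin{lemme}\label{lem:BK}
If $W\in L^q(M)$ and $u\in H^s(M)$ is a weak solution of $Pu=Wu$, then $u\in L^p(M)$ for every $p<\infty$.
\end{lemme}

\begin{proof}
The elliptic operator $L=P+c_0$ is positive definite. It is therefore injective on distributions, and is an isomorphism from $W^{2s,\sigma}(M)$ to $L^\sigma(M)$ for $1<\sigma<\infty$. For $R>0$ let $W_R=(W+c_0)\mathbf 1_{\{|W|+|u|>R\}}$. Then $Lu=W_Ru+f_R$ with $f_R$ bounded, and $\|W_R\|_{L^q}\to0$ as $R\to\infty$.

Let $2q'\le p<\infty$ and $\frac1\sigma=\frac1p+\frac1q$. Then $\sigma>1$ and $W^{2s,\sigma}\subset L^p$. By H\"older's inequality, the map $A_Rv=L^{-1}(W_Rv)$ has norm at most $C_p\|W_R\|_{L^q}$ on $L^p$. For large $R$ it is thus a contraction of both $L^p$ and $L^{2q'}$. The equation $v=A_Rv+L^{-1}f_R$ then has a solution in $L^p\subset L^{2q'}$, while $u$ is its only solution in $L^{2q'}$. Hence $u\in L^p$.
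\end{proof}

\end{document}
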